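\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Aff}{\mathbb A^1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Zero Cycles on Principal Homogeneous Spaces]{Zero Cycles on Principal Homogeneous Spaces:\\ A Short Proof of Black's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected or adjoint semisimple group with no factor of type $E_8$, whose exceptional factors are quasisplit or of type $G_2$. Black proved that a $G$-torsor is trivial if it has a zero cycle of degree prime to the torsion primes of $G$. We give a short proof which uses no cohomological invariants and quotes no norm principle or odd degree theorem. The proof covers all characteristics.
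\end{abstract}

\maketitle

\section*{Introduction}

To an absolutely simple group $G$ over a field $k$, Serre \cite{Serre} attaches a finite set of primes $S(G)$, listed in Section \ref{AG}. For a semisimple group, $S(G)$ is the union of the sets attached to its absolutely simple factors.

\begin{definition}
An integer is \emph{coprime to $S(G)$} if no member of $S(G)$ divides it.
\end{definition}

Serre \cite[p.~233]{Serre} raised the following question.

\begin{description}
\item[Q] Suppose that a class in $H^1(k,G)$ dies over finite extensions of $k$ whose degrees have greatest common divisor coprime to $S(G)$. Is the class trivial?
\end{description}

Our purpose is to simplify the proof of the following answer, obtained by Black \cite{Black} in characteristic different from 2.

\begin{theorem}\label{main}
Let $G$ be a semisimple group over a field $k$, either simply connected or adjoint. Assume that no simple factor has type $E_8$, and that each exceptional simple factor is quasisplit or has type $G_2$. Let $L_1,\dots,L_m$ be finite extensions of $k$ for which $d=\gcd([L_i:k])$ is coprime to $S(G)$. Then the kernel of
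\[
H^1(k,G)\to\prod_{i=1}^m H^1(L_i,G)
\]
is trivial. In particular, a $G$-torsor with a zero cycle of degree one has a $k$-point.
\end{theorem}

Black treats the classical groups one family at a time, starting from the Bayer--Lenstra theorem \cite{BL}, the Gille--Merkurjev norm principle \cite{GilleNP,Merkurjev}, Merkurjev's computation of unitary reduced norms, and the generalized Dieudonn\'e theorem on improper similitudes. Her exceptional cases rest on the invariants of Albert algebras and on the triviality of the kernel of the Rost invariant \cite{Garibaldi} (see also \cite{Chernousov}). Later extensions to reductive groups \cite{Bhaskhar,Scavia} take her theorem as an input.

We assume none of these results. Three arguments take their place.
\begin{enumerate}
\item We carry out Scharlau's transfer inside the \emph{connected} isometry group. One lemma then covers isometries and similitudes of every type, and improper similitudes never arise.
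\item Given a rational map from the line to a group, defined over $L$, we construct one over $k$ with the same poles. Evaluating it gives the norm principle. Counting its poles gives isotropy in types ${}^1E_6$ and $E_7$.
\item Groups of types ${}^2E_6$, $F_4$, ${}^{3,6}D_4$ inside split groups of types $E_7$, $E_6$, $F_4$ meet a Borel subgroup in positive dimension, because $78>63$, $52>36$ and $28>24$. So they are isotropic. This count replaces the Rost invariant.
\end{enumerate}
In characteristic zero we quote only the standard structure theory and classification of reductive groups, including Tits's table of indices. In positive characteristic we also use Nisnevich's theorem on torsors over a discrete valuation ring.

Several of the ideas come from earlier work. The linear form in (1) is a variant of the one used by Scharlau, by Bayer and Lenstra \cite{BL}, and, for similitudes, by Black. Proposition \ref{line}, which underlies (2), is known from the work of Raghunathan and Ramanathan \cite{RR}; we prove it by the method of Grothendieck \cite{Grothendieck}. Both the norm principle and the approach to it through $k(t)$ are due to Gille and Merkurjev. The closest precedents for our treatment of ${}^1E_6$ and $E_7$ are \cite[Th\'eor\`eme C]{GilleNP} and the paper of Gille and Semenov \cite{GS}, which derives such degree bounds from the norm principle. The embeddings in (3) are classical and are also used by Garibaldi, but we know of no earlier application of the dimension count to {\bf Q}. The passage to characteristic zero, which is what allows characteristic 2, is Gille's lifting method; see \cite[\S2.1]{Bhaskhar} and \cite[\S6.1]{GP}.

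Section \ref{AG} collects the standard facts. Sections \ref{AI} and \ref{PL} contain arguments (1) and (2). Simply connected and adjoint classical groups are treated in Sections \ref{SC} and \ref{AD}, and exceptional groups in Section \ref{EX}. Section \ref{ME} completes the proof.

\section{Algebraic Groups and their Galois Cohomology}\label{AG}

Reductive groups are assumed connected. The sets $S(G)$ that we need are as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline Type & $S(G)$\\ \hline
${}^1A_{n-1}$ & primes dividing $n$\\
${}^2A_{n-1}$ & primes dividing $2n$\\
$B_n,\ C_n,\ {}^{1,2}D_n,\ G_2$ & $2$\\
${}^{3,6}D_4,\ F_4,\ E_6,\ E_7$ & $2,3$\\ \hline
\end{tabular}
\end{center}
The trialitarian types ${}^{3,6}D_4$ count as exceptional.

For $\xi\in H^1(k,G)$, let ${}^\xi G$ be the twisted group. Let $\ind\xi$ be the greatest common divisor of the degrees of the finite extensions $L/k$ with $\xi_L=1$. We say that $G$ \emph{satisfies} {\bf Q} if $\xi=1$ whenever $\ind\xi$ is coprime to $S(G)$. A class in the kernel in Theorem \ref{main} has index dividing $d$, so this is the property we must prove.

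We use four standard facts.
\begin{itemize}
\item[(F1)] Let $M$ be the centralizer of a cocharacter in a reductive group $H$. Then $H^1(k,M)\to H^1(k,H)$ is injective, and $M$ is quasisplit if $H$ is. (See \cite[\S4]{BT} and \cite[XXVI]{SGA3}. The injectivity is the general form of Witt cancellation.)
\item[(F2)] If $G$ is quasisplit and simply connected or adjoint, then $\xi=1$ if and only if ${}^\xi G$ is quasisplit. (A Borel subgroup of ${}^\xi G$ reduces $\xi$ to a Borel subgroup of $G$, whose maximal torus is quasitrivial.)
\item[(F3)] In characteristic zero, a semisimple group whose Lie algebra contains a nonzero nilpotent element is isotropic, by the Jacobson--Morozov theorem. Equivalently, it has a proper parabolic subgroup.
\item[(F4)] The semisimple anisotropic kernel of an isotropic group of type ${}^{3,6}D_4$, $F_4$, $E_6$ or $E_7$ has factors only of types $A_1$, $A_2$, $A_3$, $A_5$, $B_3$, ${}^{1,2}D_4$, $D_5$, $D_6$ and, in the case of $E_7$, type ${}^1E_6$. A group of type $F_4$ and $k$-rank at least 2 is split \cite[Table II]{Tits}.
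\end{itemize}

A simply connected or adjoint semisimple group is a product $G=\prod_j R_{k_j/k}G_j$, with $k_j/k$ finite separable and $G_j$ absolutely simple \cite[26.8]{KMRT}.

\begin{lemma}\label{product}
If each $G_j$ satisfies {\bf Q} over $k_j$, then $G$ satisfies {\bf Q}.
\end{lemma}

\begin{proof}
By Shapiro's lemma, a class $\xi$ is a family of classes $\xi_j\in H^1(k_j,G_j)$. If $\xi_L=1$, then $\xi_j$ dies over each field factor of $k_j\otimes_kL$. The degrees of these fields over $k_j$ add up to $[L:k]$. Hence $\ind\xi_j$ divides $\ind\xi$.
\end{proof}

\emph{From here to the end of Section \ref{EX}, the field $k$ has characteristic zero.}

\begin{lemma}\label{lift}
If $G$ is adjoint and $\ind\xi$ is coprime to $S(G)$, then $\xi$ lifts to the simply connected cover of $G$.
\end{lemma}

\begin{proof}
Let $Z$ be the center of the cover. The obstruction in $H^2(k,Z)$ is killed by the order of $Z$ and, by corestriction, by $\ind\xi$. These integers are coprime.
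\end{proof}

\section{Algebras with Involution}\label{AI}

Let $A$ be a central simple algebra over a field $K$, with an involution $\sigma$ such that $K^\sigma=k$. Let $U$ be the identity component of the $k$-group $\{u:\sigma(u)u=1\}$. Thus $U$ is $U(A,\sigma)$, $Sp(A,\sigma)$ or $O^+(A,\sigma)$. The Cayley transform shows that $U$ is a rational variety. Apart from type ${}^1A$, every absolutely simple classical group is isogenous to the derived group of such a $U$ \cite[\S26]{KMRT}.

\begin{lemma}\label{transfer}
Let $L/k$ have odd degree, and let $\eta\in H^1(k,U)$.
\begin{itemize}
\item[(a)] If $\eta_L=1$, then $\eta=1$.
\item[(b)] If $U$ contains $\mu_2=\{\pm1\}$ and $\eta_L$ comes from $H^1(L,\mu_2)$, then $\eta$ comes from $H^1(k,\mu_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $[L:k]=2r+1$ and $L=k(c)$ with $c\ne0$. In case (b), choose $c$ so that $\eta_L$ is the image of $(c)\in L^*/L^{*2}$. This is possible because each square class is Zariski dense in the $k$-vector space $L$. Define a $k$-linear form $s$ on $L$ by $s(c^j)=0$ for $0\le j<2r$ and $s(c^{2r})=1$. The nondegenerate symmetric forms
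\[
b(x,y)=s(xy),\qquad b'(x,y)=s(cxy)
\]
both vanish on the span $W$ of $1,c,\dots,c^{r-1}$. So each is the sum of a line and $r$ hyperbolic planes, and $b'\cong ab$ for some $a\in k^*$.

Let $U_b$ be the connected isometry group of $(A\otimes_k\End_kL,\ \sigma\otimes\ad_b)$, where $\ad_b$ is the adjoint involution. Define $\iota:U\to U_b$ by $u\mapsto u\otimes1$. A Witt decomposition $L=W\oplus ke\oplus W'$ for $b$ gives a cocharacter of $U_b$ with weights $1,0,-1$, whose centralizer is $U\times GL_r(A)$. The map $\iota$ lands in this centralizer, and its first component is the identity. By (F1), the map $\iota_*:H^1(k,U)\to H^1(k,U_b)$ is injective.

Multiplication by an element of $L$ is self-adjoint for $b$, so $\iota$ also factors as
\[
U\to R_{L/k}(U_L)\subset U_b.
\]
By Shapiro's lemma, $\iota_*$ factors through restriction to $L$. This proves (a).

In case (b), the homomorphism $g\mapsto1\otimes g$ maps $O(b)$ into $U_b$. This needs checking only for orthogonal $\sigma$; then $\deg A$ is even and $\Nrd(1\otimes g)=(\det g)^{\deg A}=1$. Now $\iota_*\eta$ is the image of $(c)$ under
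\[
H^1(k,R_{L/k}\mu_2)\to H^1(k,O(b))\to H^1(k,U_b).
\]
The first arrow sends $(c)$ to the class of $b'\cong ab$, which is also the image of $(a)\in H^1(k,\mu_2)$. Hence $\eta$ and the image of $(a)$ in $H^1(k,U)$ agree after applying $\iota_*$, and so they are equal.
\end{proof}

\section{Torsors over the Projective Line}\label{PL}

In this section $H$ is a reductive $k$-group and $L/k$ is a finite extension.

\begin{proposition}\label{line}
Let $\cE$ be an $H$-torsor over $\PP_k$ with a $k$-point $e$ above $0$. Then $\cE$ has a section over $\Aff_k$. If $H$ is adjoint and anisotropic, it has a section over $\PP_k$.
\end{proposition}

\begin{proof}
We use induction on $\dim H$. Let $Z$ be the center of $H$ and let $\mathfrak h$ be the Lie algebra of $H/Z$. The Lie algebra bundle $\cV=\cE\times^H\mathfrak h$ is self-dual by the Killing form. So $\cV\cong\bigoplus\cO(a_j)$ with $\sum a_j=0$.

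Suppose that all $a_j$ are zero. Then $\cV=H^0(\PP,\cV)\otimes\cO$ is a constant Lie algebra bundle. Hence $e$ extends to a section of $\cE\times^H\Aut(\mathfrak h)$ over $\PP$. By connectedness, this section lies in the open and closed subscheme $\cE/Z$. If $Z=1$ we are done. In general its preimage in $\cE$ is a $Z$-torsor containing $e$. Since $Z$ is of multiplicative type, we have $H^1(\Aff_{\bar k},Z)=1$ and $Z(\bar k[t])=Z(\bar k)$, so $H^1(\Aff_k,Z)=H^1(k,Z)$. The $Z$-torsor, being trivial at $0$, is therefore trivial over $\Aff$.

Suppose that some $a_j$ is positive. Then $\cV$ has a nonzero section $v$ which vanishes somewhere. The coefficients of the characteristic polynomial of $\ad v$ are regular on $\PP$, hence constant, so $v$ is nilpotent. Let $\Par(H)$ be the projective scheme of proper parabolic subgroups of $H$. By (F3), the scheme $\cE\times^H\Par(H)$ has a section over $k(t)$, and this section extends to $\PP$. Through $e$, its value at $0$ is a proper parabolic $k$-subgroup $P$ of $H$. In particular, this case does not occur for anisotropic $H$.

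The section lies in the component $\cE/P$, and its preimage in $\cE$ is a $P$-torsor $\cE'$ containing $e$. By induction, $\cE'/R_u(P)$ has a section over $\Aff$. This lifts to $\cE'$, since $R_u(P)$ is split unipotent and $H^1(\Aff,\mathbb G_a)=0$.
\end{proof}

For $x\in\PP(\bar k)$, let $\cO_x\subset\bar k(t)$ be the local ring. An element $f\in H(\bar k(t))$ is \emph{regular} at $x$ if $f\in H(\cO_x)$, and has a \emph{pole} at $x$ otherwise. The letter $\tau$ runs over the $k$-embeddings $L\to\bar k$.

\begin{lemma}\label{poles}
Let $g\in H(L(t))$ be regular at $0$, and suppose that its conjugates $g^\tau$ have pairwise disjoint sets of poles in $\Aff(\bar k)$. For $x\in\Aff(\bar k)$, put $g_x=g^\tau$ if $x$ is a pole of $g^\tau$, and $g_x=1$ if $x$ is a pole of no conjugate. Then there is an $h\in H(k(t))$ such that
\[
h\in g_xH(\cO_x)\quad\text{for all }x\in\Aff(\bar k).
\]
If $H$ is adjoint and anisotropic, $h$ can be chosen regular at $\infty$.
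\end{lemma}

\begin{proof}
Put $g_\infty=1$. To a nonempty open set $V\subset\PP_{\bar k}$, assign the set of $f\in H(\bar k(t))$ with $f\in g_xH(\cO_x)$ for all $x\in V$. This sheaf is an $H$-torsor, since $g_x$ is a section near $x$. The conditions are Galois equivariant, so the torsor descends to $\PP_k$. The constant $1$ gives a $k$-point above $0$. Take for $h$ the section given by Proposition \ref{line}.
\end{proof}

\begin{proposition}[Gille, Merkurjev]\label{norm}
Suppose that $H$ is a rational variety, and let $\nu:H\to T$ be a homomorphism to a torus. Then $N_{L/k}(\nu(H(L)))\subset\nu(H(k))$.
\end{proposition}

\begin{proof}
Let $u\in H(L)$. Identify a dense open set $\Omega\subset H$ with an open set of an affine space, and choose $y\in\Omega(L)$ with $uy\in\Omega(L)$. Parametrize the line from $y$ to $uy$ and multiply on the right by $y^{-1}$. This gives $\gamma\in H(L(t))$ with $\gamma(0)=1$ and $\gamma(\infty)=u$.

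The poles $p$ of $\gamma^\tau$ lie in $\bar k^*$. Replacing $\gamma(t)$ by $\gamma(\theta t)$, with $\theta\in L^*$, moves them to $p/\tau(\theta)$. For $\tau\neq\tau'$, an equation $p\,\tau'(\theta)=p'\tau(\theta)$ defines a proper $k$-subspace of $L$. Choosing $\theta$ outside finitely many such subspaces, we may assume that the $\gamma^\tau$ have disjoint sets of poles.

Apply Lemma \ref{poles} to $g(t)=\gamma(t/(1-t))$, for which $g(0)=1$ and $g(1)=u$. The resulting $h$ is regular at $0$ and $1$, and
\[
\nu(h)^{-1}\prod_\tau\nu(g^\tau)
\]
is regular on all of $\Aff$. A morphism from $\Aff$ to a torus is constant. Comparing the values at $0$ and $1$ gives $N_{L/k}(\nu(u))=\nu(h(1)h(0)^{-1})$.
\end{proof}

Let $\pi_1(H)$ be the cocharacter lattice of $H_{\bar k}$ modulo the coroot lattice.

\begin{proposition}\label{degree}
Suppose that $H$ is adjoint, anisotropic and of inner type, and that $H_L$ is split. Then $[L:k]$ annihilates $\pi_1(H)$.
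\end{proposition}

\begin{proof}
Let $Z$ be the center of the simply connected cover, and put $F=\bar k(t)$. By Kummer theory, the connecting homomorphism takes the form
\[
H(F)\to H^1(F,Z)=F^*\otimes\pi_1(H),
\]
and it sends $\lambda(f)$ to $f\otimes[\lambda]$ for any cocharacter $\lambda$ and $f\in F^*$. Composing with the valuation at $x\in\PP(\bar k)$ gives a homomorphism $w_x:H(F)\to\pi_1(H)$. It vanishes on $H(\cO_x)$, whose elements lift to the cover over the completion of $\cO_x$ by Hensel's lemma. Moreover $\sum_xw_x=0$, since principal divisors have degree zero.

Let $\omega\in\pi_1(H)$. As $H_L$ is split, $\omega=[\lambda]$ for a cocharacter $\lambda$ defined over $L$. As $H$ is of inner type, $[\lambda^\tau]=\omega$ for every $\tau$. Write $L=k(\theta)$ with $\theta\neq0$, and apply Lemma \ref{poles} to $g=\lambda(t-\theta)$, taking $h$ regular at $\infty$. Then $w_x(h)=\omega$ at the $[L:k]$ points $x=\tau(\theta)$, and $w_x(h)=0$ elsewhere. Hence $[L:k]\,\omega=0$.
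\end{proof}

\section{Simply Connected Groups of Classical Type}\label{SC}

\begin{theorem}\label{sc}
Every absolutely simple, simply connected classical group $G$ satisfies {\bf Q}.
\end{theorem}

\begin{proof}
There is an exact sequence $1\to G\to H\xrightarrow{\nu}T\to1$, given by the following table. In the last row, $\mu_2=\ker(G\to U)$ is embedded diagonally.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline $G$&$H$&$T$&$\nu$&$n$\\ \hline
$SL_1(A)$&$GL_1(A)$&$\Gm$&$\Nrd$&$\deg A$\\
$SU(A,\sigma)$&$U$&$R^1_{K/k}\Gm$&$\Nrd$&$\deg A$\\
$Sp(A,\sigma)$&$U$&$1$&$1$&$1$\\
$Spin(A,\sigma)$&$(G\times\Gm)/\mu_2$&$\Gm$&$(g,z)\mapsto z^2$&$2$\\ \hline
\end{tabular}
\end{center}
In the last row $H$ is an extension of $U$ by $\Gm$, so $H$ is rational in every row. The scalars form a copy of $T$ in $H$, on which $\nu$ is the $n$th power map. The primes dividing $n$ lie in $S(G)$.

Let $\ind\xi$ be coprime to $S(G)$. The image of $\xi$ in $H^1(k,H)$ is trivial. In the first row this is Hilbert's Theorem 90. In the other rows $\xi$ dies over an extension of odd degree, so its image in $H^1(k,U)$ is trivial by Lemma \ref{transfer}(a), and $H^1(k,H)\to H^1(k,U)$ has trivial kernel.

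Thus $\xi$ is the class of a fiber $\nu^{-1}(a)$ with $a\in T(k)$. If $\xi_L=1$, then $a\in\nu(H(L))$, and $a^{[L:k]}\in\nu(H(k))$ by Proposition \ref{norm}. So the order of $a$ in $T(k)/\nu(H(k))$ divides $\ind\xi$. It also divides $n$. Hence $a\in\nu(H(k))$ and $\xi=1$.
\end{proof}

\section{Adjoint Groups of Classical Type}\label{AD}

\begin{theorem}\label{adj}
Every absolutely simple, adjoint classical group $G$ satisfies {\bf Q}.
\end{theorem}

\begin{proof}
Let $\ind\xi$ be coprime to $S(G)$. By Lemma \ref{lift}, $\xi$ lifts to the simply connected cover. If $G=PGL_1(A)$, it therefore lifts to $H^1(k,GL_1(A))=1$.

Otherwise $G=U/Z$, where $Z$ is $1$, $\mu_2$ or $R^1_{K/k}\Gm$. The covering map factors through $U$, so $\xi$ lifts to some $\eta\in H^1(k,U)$. Choose $L/k$ of odd degree with $\xi_L=1$. Then $\eta_L$ comes from $H^1(L,Z)$. If $Z=1$, Lemma \ref{transfer}(a) gives $\eta=1$. In the other two cases $\eta_L$ comes from $H^1(L,\mu_2)$, because $L^*/L^{*2}$ maps onto $H^1(L,R^1_{K/k}\Gm)=L^*/N((K\otimes_kL)^*)$. By Lemma \ref{transfer}(b), $\eta$ comes from $H^1(k,\mu_2)$. Since $\mu_2\subset Z$, we get $\xi=1$.
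\end{proof}

\section{Exceptional Groups}\label{EX}

\begin{theorem}\label{exc}
Every group of type $G_2$ satisfies {\bf Q}. So does every quasisplit, simply connected or adjoint group of type ${}^{3,6}D_4$, $F_4$, $E_6$ or $E_7$.
\end{theorem}

\subsection*{Type $G_2$}
Here $G=\Aut(C)$ for an octonion algebra $C$ with norm $q$, and $G\subset SO(q)$. Octonion algebras are determined by their norms \cite[33.19]{KMRT}, so $H^1(k,G)\to H^1(k,SO(q))$ has trivial kernel. Lemma \ref{transfer}(a) finishes this case.

\subsection*{The quasisplit types}
We begin with the dimension count and the embeddings to which it applies.

\begin{lemma}\label{count}
Let $H$ be a split semisimple group with $N$ positive roots. Every semisimple $k$-subgroup $G\subset H$ with $\dim G>N$ is isotropic.
\end{lemma}

\begin{proof}
Let $B$ be a Borel subgroup of $H$. Since $\dim H/B=N$, the identity component $D$ of $G\cap B$ is nontrivial. If $D\cap R_u(B)\ne1$, then (F3) applies to $G$. Otherwise $D$ embeds in the split torus $B/R_u(B)$, and so it is a split torus in $G$.
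\end{proof}

\begin{lemma}\label{embed}
Let $G$ be quasisplit and simply connected, of a type in the table below. There is a homomorphism with finite kernel from $G$ to the split simply connected group $H$ in the same row.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $G$&$H$&$\dim G$&positive roots of $H$\\ \hline
${}^2E_6$&$E_7$&$78$&$63$\\
$F_4$&$E_6$&$52$&$36$\\
${}^{3,6}D_4$&$F_4$&$28$&$24$\\ \hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
As $G$ is simply connected, it suffices to embed the Lie algebras. Recall that a form is quasisplit when its $k$-rank reaches the number of Galois orbits on the Dynkin diagram, and that it is then determined by the Galois action on the diagram.

We use the standard models \cite{Jacobson,TitsJ}. Let $C$ be the split octonion algebra and $J$ the Jordan algebra of hermitian $3\times3$ matrices over $C$. Write $J_0$ for its trace zero part and $m_a$ for multiplication by $a$. The split Lie algebras are
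\[
\mathfrak f_4=\Der J,\qquad \mathfrak e_6=\Der J\oplus m_{J_0},\qquad \mathfrak e_7=\Der J\oplus(\mathfrak{sl}_2\otimes J),
\]
where $[x\otimes a,y\otimes b]=[x,y]\otimes ab+2\operatorname{tr}(xy)[m_a,m_b]$. This gives the second row.

For the first row, let $k(\sqrt c)$ be the quadratic extension which splits $G$, and choose $x\in\mathfrak{sl}_2(k)$ with $x^2=c$. The subalgebra $\Der J\oplus(x\otimes J_0)$ of $\mathfrak e_7$ is isomorphic to $\Der J\oplus\sqrt c\,m_{J_0}$. This is the twist of $\mathfrak e_6$ by $k(\sqrt c)$ through the outer involution fixing $\mathfrak f_4$. It contains $\mathfrak f_4$, so it has $k$-rank at least 4 and is quasisplit.

For the third row, the derivations of $J$ which kill the diagonal form a split algebra $\mathfrak d_4$ of type $D_4$. The group $S_3$ acts on $J$ by permuting rows and columns. It induces the full group of outer automorphisms of $\mathfrak d_4$, and it fixes the split subalgebra $\Der C$ of rank 2. Twist by the homomorphism $\operatorname{Gal}(\bar k/k)\to S_3$ attached to $G$. We obtain $\Der C\subset\mathfrak d_4'\subset\mathfrak f_4'$. Both twisted algebras have $k$-rank at least 2. So the first is quasisplit, and the second is split by (F4).
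\end{proof}

\begin{proof}[Proof of Theorem \ref{exc} for quasisplit groups]
We treat the types in the order
\[
{}^1E_6,\quad E_7,\quad {}^2E_6,\quad F_4,\quad {}^{3,6}D_4.
\]
Let $\xi\in H^1(k,G)$ have index prime to 6. If $G$ is adjoint, then $\xi$ lifts to the simply connected cover by Lemma \ref{lift}, and by (F2) the lift dies over the same fields as $\xi$. So we may assume that $G$ is simply connected.

\emph{Step 1: ${}^\xi G$ is isotropic.} In types ${}^1E_6$ and $E_7$, the adjoint group of ${}^\xi G$ has fundamental group $\mathbb Z/3$ or $\mathbb Z/2$, and it splits over every field that kills $\xi$. If it were anisotropic, Proposition \ref{degree} would make $\ind\xi$ divisible by 3 or 2.

In the other types, take $G\to H$ as in Lemma \ref{embed}. The image of $\xi$ in $H^1(k,H)$ has index prime to 6. It is trivial, since the type of $H$ comes earlier in our list. Twisting therefore gives a homomorphism with finite kernel from ${}^\xi G$ to the split group $H$. Lemma \ref{count} applies to its image.

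\emph{Step 2: ${}^\xi G$ is quasisplit.} Let $M$ be its semisimple anisotropic kernel. Write the adjoint group of $M$ as ${}^\eta M_0$, with $M_0$ quasisplit adjoint and $\eta\in H^1(k,M_0)$. If $\xi_L=1$, then $M_L$ is quasisplit by (F1), and $\eta_L=1$ by (F2). Thus $\ind\eta$ is prime to 6.

By Step 1 and (F4), we have $S(M_0)\subset\{2,3\}$, and each factor of $M_0$ is classical or comes earlier in our list. Theorem \ref{adj} and Lemma \ref{product} now give $\eta=1$. So $M$ is both quasisplit and anisotropic, and hence trivial. This means that ${}^\xi G$ is quasisplit, and $\xi=1$ by (F2).
\end{proof}

\section{Main Result}\label{ME}

We use two known results on a complete discrete valuation ring $R$ with residue field $k$ and fraction field $F$. First, reductive $k$-groups lift to reductive $R$-group schemes, and torsors lift with them \cite[XXIV, 1.21 and 8.1]{SGA3}. Second, a torsor under a reductive $R$-group scheme which has an $F$-point has an $R$-point \cite{Nisnevich,Guo}.

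\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{product}, it suffices to show that $G$ satisfies {\bf Q} when it is absolutely simple. In characteristic zero this is Theorem \ref{sc}, \ref{adj} or \ref{exc}.

In positive characteristic, choose $R$ as above with $F$ of characteristic zero, for instance a Cohen ring of $k$. Let $X$ be a $G$-torsor of index coprime to $S(G)$, and lift $G$ and $X$ to $\mathcal G$ and $\mathcal X$ over $R$. The group $\mathcal G_F$ has the same root datum as $G$, and the Galois action on its diagram has the same image. It is quasisplit if $G$ is, by Hensel's lemma for the smooth scheme of Borel subgroups. So $\mathcal G_F$ satisfies {\bf Q}, and $S(\mathcal G_F)=S(G)$.

Let $L/k$ be finite with $X(L)\neq\emptyset$. Write $L/k$ as a tower of simple extensions and lift the minimal polynomials. This gives a complete discrete valuation ring $R'$ with residue field $L$, free of rank $[L:k]$ over $R$. Since $\mathcal X$ is smooth, $\mathcal X(R')\neq\emptyset$. Hence the index of $\mathcal X_F$ divides that of $X$, and so $\mathcal X(F)\neq\emptyset$. Therefore $\mathcal X$ has an $R$-point, whose reduction is a $k$-point of $X$.
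\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} E. Bayer-Fluckiger and H. W. Lenstra, Jr., \emph{Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. \textbf{112} (1990), 359--373.

\bibitem{Bhaskhar} N. Bhaskhar, \emph{On Serre's injectivity question and norm principle}, Comment. Math. Helv. \textbf{91} (2016), 145--161.

\bibitem{Black} J. Black, \emph{Zero cycles of degree one on principal homogeneous spaces}, J. Algebra \textbf{334} (2011), 232--246.

\bibitem{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{Chernousov} V. Chernousov, \emph{The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4$, $E_6$, $E_7$}, Math. Ann. \textbf{326} (2003), 297--330.

\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3), III}, Lecture Notes in Math. 153, Springer, 1970.

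\bibitem{Garibaldi} R. S. Garibaldi, \emph{The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv. \textbf{76} (2001), 684--711.

\bibitem{GilleNP} P. Gille, \emph{La R-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES \textbf{86} (1997), 199--235.

\bibitem{GP} P. Gille and R. Parimala, \emph{Local-global principle for over semiglobal fields}, arXiv:2406.17355.

\bibitem{GS} P. Gille and N. Semenov, \emph{Zero-cycles on projective varieties and the norm principle}, Compos. Math. \textbf{146} (2010), 457--464.

\bibitem{Grothendieck} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.

\bibitem{Guo} N. Guo, \emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings}, Transform. Groups \textbf{27} (2022), 897--917.

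\bibitem{Jacobson} N. Jacobson, \emph{Exceptional Lie algebras}, Marcel Dekker, 1971.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem{Merkurjev} A. S. Merkurjev, \emph{A norm principle for algebraic groups}, St. Petersburg Math. J. \textbf{7} (1996), 243--264.

\bibitem{Nisnevich} Y. Nisnevich, \emph{Espaces homog\`enes principaux rationnellement triviaux et arithm\'etique des sch\'emas en groupes r\'eductifs sur les anneaux de Dedekind}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 5--8.

\bibitem{RR} M. S. Raghunathan and A. Ramanathan, \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. \textbf{93} (1984), 137--145.

\bibitem{Scavia} F. Scavia, \emph{The norm principle for extended Clifford groups}, arXiv:2609.30607.

\bibitem{Serre} J.-P. Serre, \emph{Cohomologie galoisienne: progr\`es et probl\`emes}, Ast\'erisque \textbf{227} (1995), 229--257.

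\bibitem{TitsJ} J. Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962), 530--535.

\bibitem{Tits} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

\end{thebibliography}
\end{document}
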